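# A short proof that closed convex sets are Haar null if and only if they are Haar meagre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ravasini proved that a closed convex subset of a separable Banach space is Haar null if and only if it is Haar meagre. We give a short proof directly from the definitions. It rests on one observation, proved by separating two convex sets in $\mathbb R^d$: if a finite set $F$ cannot be translated into a convex set $C$, then some probability measure on $\{0\}\cup 2F$ gives mass at most $2/3$ to every translate of $C$. The proof also extends the theorem to separable Fréchet spaces.

## 1. Introduction

Let $X$ be a real separable Banach space with closed unit ball $B$. A Borel set $E\subseteq X$ is

- *Haar null* (Christensen [1]) if there is a Borel probability measure $\mu$ on $X$ such that $\mu(E-z)=0$ for every $z\in X$;
- *Haar meagre* (Darji [2]) if there are a nonempty compact metric space $M$ and a continuous map $f\colon M\to X$ such that $f^{-1}(E-z)$ is meagre in $M$ for every $z\in X$.

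We say that a set $A$ *fits into* $E$ if $z+A\subseteq E$ for some $z\in X$.

**Theorem 1** (Ravasini). *For a closed convex subset $C$ of a separable Banach space, the following are equivalent.*

1. *$C$ is not Haar null.*
2. *$C$ is not Haar meagre.*
3. *There is $r>0$ such that every compact subset of $rB$ fits into $C$.*

This is the main result of [10] (Theorems 3.3 and 3.4 there), in the uniform form that follows on combining it with [9, Theorem 4.3]. The set $C$ need not be bounded.

### Previous work

Matoušková proved that closed convex sets with empty interior are Haar null in separable superreflexive spaces [5], and later in all separable reflexive spaces [7]. Matoušková and Stegall [8] showed that this fails in every separable nonreflexive space. Theorem 1 gives a criterion valid in all separable Banach spaces, and it answered a question of Esterle, Matheron and Moreau [4].

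The simplest previous proof known to me is the one in the final version of [10]. The later paper [11] uses the theorem as an input. The proof in [10] builds an auxiliary normed space of "$C$-fit" null sequences and proves that it is complete. It then shows that the inclusion of this space into $c_0(X)$ is onto, by bounding the adjoint from below on $\ell_1(X^*)$. It also relies on:

- the Steinhaus property of sets that are not Haar null;
- the stability of Haar null sets under countable unions;
- Matoušková's $(\delta,r)$ criterion for Haar null sets [6];
- Grothendieck's compactness principle;
- the characterisation of compactivorous sets in [9], proved there using quotients of $\ell_1$ and Michael's selection theorem.

### What is new

The proof in Section 2 uses none of these five results, no auxiliary Banach space and no infinite-dimensional duality. Its only outside ingredients are separation of convex sets in $\mathbb R^d$, product measures and Fubini's theorem, inner regularity of measures, and Baire's theorem. The last two are needed only for the routine fact that (3) implies (1) and (2).

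The new step is Lemma 2. It turns any finite set that fails to fit into $C$ into a measure that is uniformly bounded away from $1$ on the translates of $C$. The theorem then follows by asking whether small finite sets fit into bounded parts of $C$. Section 3 shows that the same argument works in Fréchet spaces, which to my knowledge is also new.

The other ideas have precedents, although everything needed is proved below.

- The separation argument is the usual one behind the minimax theorem. Finitely supported test measures already appear in [7] and [10].
- Summing small independent random vectors is a standard way to construct a measure witnessing Haar nullness; compare [1] and [6].
- Small finite sets that do not fit were used to prove Haar meagreness by Doležal and Vlasák [3].
- The passage from finite to compact sets by successive approximation is known; see [11, Theorem 2.1], and compare [5] and [8].

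## 2. The proof

**Lemma 2.** *Let $C$ be a nonempty convex subset of a real vector space $X$, and let $F\subseteq X$ be a finite set that does not fit into $C$. Then there is a probability measure $\nu$ concentrated on $\{0\}\cup\{2x:x\in F\}$ such that*
$$\nu(C-z)\le \tfrac23\qquad\text{for every } z\in X.$$

*Proof.* Let
$$T=\bigl\{t\in\mathbb R^F:\ \text{there is } z\in C \text{ such that } z+t_x x\in C \text{ for all } x\in F\bigr\}.$$
This set contains $0$, and it is convex because $C$ is. It is disjoint from $Q=(1,\infty)^F$. Indeed, if $z$ and $z+t_xx$ belong to $C$ and $t_x>1$, then $z+x\in C$, and this cannot hold for all $x\in F$.

Hence there is a nonzero $p\in\mathbb R^F$ with $p\cdot t\le p\cdot q$ for all $t\in T$ and $q\in Q$. Letting one coordinate $q_x$ tend to infinity shows that $p_x\ge0$. We may therefore assume that $\sum_x p_x=1$. Letting $q\to(1,\dots,1)$ gives $p\cdot t\le1$ for all $t\in T$. Put
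$$\nu=\tfrac13\,\delta_0+\tfrac23\sum_{x\in F}p_x\,\delta_{2x}.$$

If $z\notin C$, then $0\notin C-z$, so $\nu(C-z)\le\frac23$. If $z\in C$, put $t_x=2$ when $z+2x\in C$ and $t_x=0$ otherwise. Then $t\in T$, so
$$\nu(C-z)=\tfrac13+\tfrac13\,p\cdot t\le\tfrac23. \qquad\blacksquare$$

**Proof of Theorem 1.** If $C$ is empty, all three statements are false. Otherwise, translate $C$ so that $0\in C$, and put $C_n=C\cap nB$ for $n\ge1$. There are two cases.

**Case 1: for every $n$, some finite subset of $2^{-n}B$ does not fit into $C_n$.** We show that (1) and (2) are false.

Lemma 2 gives a probability measure $\nu_n$ with finite support $\Omega_n\subseteq 2^{1-n}B$ such that every translate of $C_n$ has $\nu_n$-measure at most $2/3$. Equip the compact metrisable space $\Omega=\prod_n\Omega_n$ with the product measure $P=\bigotimes_n\nu_n$. The map
$$S\colon\Omega\to X,\qquad S(\omega)=\sum_{n\ge1}\omega_n,$$
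is continuous because the series converges uniformly.

Fix $z\in X$ and $m\ge1$, and let $A=S^{-1}(C_m-z)$. For $n>m$, let $A_n$ be the set of points of $\Omega$ that agree with some point of $A$ in the first $n-1$ coordinates. Since $A$ is closed, the clopen sets $A_n$ decrease to $A$.

Fix all coordinates of $\omega$ except the $n$th. Then $\omega\in A$ forces
$$\omega_n\in C_n-z-\sum_{k\ne n}\omega_k,$$
and this has $\nu_n$-probability at most $2/3$. Moreover $A\subseteq A_n$, and membership in $A_n$ does not depend on $\omega_n$. So Fubini's theorem gives
$$P(A)\le\tfrac23\,P(A_n).$$
Letting $n\to\infty$, we get $P(A)\le\frac23P(A)$, that is, $P(A)=0$. Taking the union over $m$ yields
$$P\bigl(S^{-1}(C-z)\bigr)=0\qquad\text{for every }z\in X.$$

Thus the image of $P$ under $S$ witnesses that $C$ is Haar null. Every nonempty open subset of $\Omega$ has positive measure, so the closed null sets $S^{-1}(C-z)$ are nowhere dense. Thus $S$ witnesses that $C$ is Haar meagre.

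**Case 2: for some $n$, every finite subset of $2^{-n}B$ fits into $C_n$.** We show that (3) holds with $r=2^{-n}/3$.

Let $K\subseteq rB$ be compact. For $k\ge0$, choose finite sets $N_k$ with $K\subseteq N_k+2^{-k}rB$, taking $N_0=\{0\}$. For $k\ge1$, the finite set
$$G_k=\{0\}\cup\bigl(2^k(N_k-N_{k-1})\cap 3rB\bigr)$$
fits into $C_n$, say $z_k+G_k\subseteq C_n$. In particular $\|z_k\|\le n$, so the series $z=\sum_{k\ge1}2^{-k}z_k$ converges.

Given $x\in K$, choose $x_k\in N_k$ with $\|x-x_k\|\le2^{-k}r$. Then $y_k=2^k(x_k-x_{k-1})$ has norm at most $3r$, so it belongs to $G_k$. Since $x_0=0$ and $x_k\to x$,
$$z+x=\sum_{k\ge1}2^{-k}(z_k+y_k).$$
The partial sums lie in $C$, because $C$ is convex and contains $0$ and every $z_k+y_k$. As $C$ is closed, $z+x\in C$. Hence $z+K\subseteq C$.

**Conclusion.** By the two cases, each of (1) and (2) implies (3). Conversely, assume (3), so that every compact subset of every ball $a+rB$ fits into $C$.

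Let $\mu$ be a Borel probability measure on $X$. By separability, some ball $a+rB$ has positive measure. By inner regularity, so does some compact subset of this ball, and hence some translate of $C$. This proves (1).

Let $f\colon M\to X$ be continuous, with $M$ a nonempty compact metric space, and pick $a\in f(M)$. The compact set $f(M)\cap(a+rB)$ lies in some translate $C-z$. Then $f^{-1}(C-z)$ contains the nonempty open set $\{s\in M:\|f(s)-a\|<r\}$, so it is not meagre, by Baire's theorem. This proves (2). $\blacksquare$

## 3. Two by-products

The proof of Theorem 1 is complete, and nothing in this section is needed for it. First, Case 1 alone gives Matoušková's theorem [7] and its weak\* version [10, Corollary 3.5].

**Corollary 3.** *Let $C$ be a weak\*-closed convex subset of a separable dual Banach space, for instance a closed convex subset of a separable reflexive space. If $C$ is not Haar null, then it has nonempty norm interior.*

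*Proof.* Assume that $0\in C$. Case 1 is excluded, so for some $n$ every finite subset of $2^{-n}B$ fits into $C_n$. This says that the weak\*-compact sets $C_n-x$, for $x\in2^{-n}B$, have the finite intersection property. A point $z$ common to all of them satisfies $z+2^{-n}B\subseteq C$. $\blacksquare$

Second, the argument does not need a norm. A *Fréchet space* is a complete metrisable locally convex space. Haar null and Haar meagre sets are defined in it exactly as before.

**Theorem 4.** *For a closed convex subset $C$ of a real separable Fréchet space $X$, the following are equivalent.*

1. *$C$ is not Haar null.*
2. *$C$ is not Haar meagre.*
3. *There is a closed neighbourhood $W$ of $0$ such that every compact subset of $W$ fits into $C$.*

*Proof.* The proof that (3) implies (1) and (2) is as before, with $W$ and its interior in place of the closed and open balls of radius $r$. For the converse we may assume that $0\in C$.

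Choose a base $(U_n)_{n\ge1}$ of closed convex symmetric neighbourhoods of $0$ with $U_{n+1}+U_{n+1}\subseteq U_n$. If $u_k\in U_k$ for all $k$, then $\sum_{k=n+1}^m u_k\in U_n$ for all $m>n$. So $\sum_k u_k$ converges, uniformly over all such sequences.

Suppose first that there is $j$ such that, for every $n$, some finite subset of $U_n$ does not fit into $C\cap nU_j$. The closed convex sets $C_n=C\cap nU_j$ increase to $C$. The argument of Case 1 therefore applies word for word, now with $\Omega_n\subseteq2U_n$. It shows that $C$ is Haar null and Haar meagre.

Otherwise, for every $k\ge1$ there is $n_k$ such that every finite subset of $U_{n_k}$ fits into $C\cap n_kU_k$. Multiply by $2^{-k}/n_k$, and recall that $C$ and $U_k$ are convex and contain $0$. We find that every finite subset of
$$V_k=(2^{-k}/n_k)\,U_{n_k}$$
fits into $(2^{-k}C)\cap U_k$. Choose closed symmetric neighbourhoods $W_0\supseteq W_1\supseteq\cdots$ of $0$ with $W_{k-1}+W_{k-1}\subseteq V_k\cap U_k$ for $k\ge1$. We prove (3) with $W=W_0$.

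Let $K\subseteq W_0$ be compact. Choose finite sets $N_k$ with $K\subseteq N_k+W_k$, taking $N_0=\{0\}$. For $k\ge1$, put
$$G_k=\{0\}\cup\bigl((N_k-N_{k-1})\cap V_k\bigr),$$
and choose $z_k$ with $z_k+G_k\subseteq(2^{-k}C)\cap U_k$. Since $z_k\in U_k$, the series $z=\sum_{k\ge1}z_k$ converges.

Given $x\in K$, choose $x_k\in N_k$ with $x-x_k\in W_k$. Then $x_0=0$, $x_k\to x$ and $x_k-x_{k-1}\in G_k$. Hence
$$z+x=\sum_{k\ge1}(z_k+x_k-x_{k-1}),$$
and the $k$th term lies in $2^{-k}C$. As in Case 2, the sum lies in $C$. Thus $z+K\subseteq C$. $\blacksquare$
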